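# On the Height Strata of Calabi–Yau Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Geer and Katsura computed the cycle classes of the height strata of K3 surfaces. We prove their formula for hypersurfaces of degree $n$ in $\mathbb P^{n-1}$, in every characteristic and for a number of strata that grows exponentially with $n$. We also show that these strata are non-empty and contain smooth hypersurfaces. For fixed $p$ and large $n$ the range reaches the central trinomial coefficient, roughly $3^n$. In characteristic $3$ this range is exact.

## 1. Introduction

A smooth plane cubic $f=0$ in characteristic $p$ is supersingular precisely when the coefficient of $(x_1x_2x_3)^{p-1}$ in $f^{p-1}$ vanishes. This coefficient has degree $p-1$ in $f$, which accounts for the factor $p-1$ in Deuring's mass formula.

Van der Geer and Katsura [G-K1, Theorem 15.1] found the analogue for K3 surfaces with a polarization of degree prime to $p$. For $h\le 11$ the locus of height $\ge h$, if not empty, has codimension $h-1$ and class
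$$(p-1)(p^2-1)\cdots(p^{h-1}-1)\,v^{h-1},\tag{1}$$
where $v$ is the Hodge class. The locus is reduced for $h\le10$. Ogus [O1] described its singularities, and Ekedahl and van der Geer [E-G] treated the strata given by the Artin invariant.

The height is defined for Calabi–Yau varieties of any dimension [A-M]. It is characterized cohomologically in [G-K1, Section 16] and bounded in [G-K2], and the first stratum is studied in [O2]. Kawakami, Takamatsu and Yoshikawa [K-T-Y] showed that each height $h\geq2$ occurs for a hypersurface in $p^h-1$ variables. The obstacle to extending (1) is the locus of infinite height. It lies in every stratum, so the strata keep their expected dimension only until they reach it. In higher dimension there is no counterpart of Artin's theory of supersingular surfaces with which to control this locus.

In this paper we bound it in the projective space of all hypersurfaces of degree $n$ in $\mathbb P^{n-1}$. We obtain the theorem of [G-K1], without the proviso "if not empty", with $10$ replaced by a number $H$. For **every** $p$ one may take
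$$H_0(n)=\left\lfloor \frac14\binom{n-2}{\lfloor (n-2)/4\rfloor}^{1/2}-\frac n2\right\rfloor ,$$
which grows faster than $1.32^n$. Thus the height $h$ occurs in dimension $O(\log h)$, uniformly in $p$. For fixed $p$ and large $n$ one may take
$$H_1(n)=\text{the coefficient of } t^n \text{ in } (1+t+t^2)^n\ \sim\ \frac{3^{n+1/2}}{2\sqrt{\pi n}} .$$
No larger number works for all primes: for $p=3$ the locus of infinite height has codimension exactly $H_1(n)$. The precise statement is Theorem (9.1).

We do not determine the exact range for $p\ne3$, and our bounds give nothing for small $n$. We also do not address the heights between $H_1(n)$ and the upper bound of [G-K2], which is less than $4^n$.

As in [G-K1], the starting point is the horizontality of the classes that define the strata. A linear relation among the differentials of the equations can therefore be differentiated repeatedly. After $2p-1$ derivatives of one equation we meet the first derivative of the preceding one. We then use a variant of the geometric rank of Kopparty, Moshkovitz and Zuiddam [K-M-Z], together with the sum-free sets of Lovász and Sauermann [L-S], to show that such a relation forces large codimension.

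## 2. The Equations of the Strata

Let $k$ be algebraically closed of characteristic $p>0$ and let $n\ge 4$. Put $S=k[x_1,\dots,x_n]$ and $V=S_n$, and let $P$ be the projective space of lines in $V$. The Hodge bundle of the universal hypersurface over $P$ is $O(1)$, and $v$ denotes its class. We write $\mathbf 1=(1,\dots,1)$, and $[\nu]$ for the linear form that takes the coefficient of $x^\nu$.

By Stienstra [St, Theorem 1], the Artin–Mazur formal group of the hypersurface $f=0$, smooth or not, is the specialization of a formal group law with logarithm $\sum\beta_mt^m/m$, where
$$\beta_m=[(m-1)\mathbf 1](f^{m-1}).$$
Put $l_i=\beta_{p^i}/p^i$ and define $\tilde g_i$ by
$$p\,l_i=\tilde g_i+\sum_{t=1}^{i-1}l_t\,\tilde g_{i-t}^{\,p^t}.\tag{2}$$
The $\tilde g_i$ are the Hazewinkel parameters [H]. They are $p$-integral forms of degree $p^i-1$ in the coefficients of $f$. If $g_i$ is the reduction of $\tilde g_i$, then the height of $f$ is the least $i$ with $g_i(f)\neq0$.

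Let $P^{(h)}\subset P$ and $V^{(h)}\subset V$ be the subschemes $g_1=\dots=g_{h-1}=0$, for $h\le\infty$. Their underlying sets are stable under $GL_n$. We write $\ell_i=dg_i$, and view its value at a point as an element of $V^\vee$.

Finally put $r=2p-1$. Let $C$ be the Cartier operator, the $p^{-1}$-linear map which sends $x^{p\mu+(p-1)\mathbf 1}$ to $x^\mu$ and kills the other monomials. For $\ell\in V^\vee$ define $\ell^\sharp\in S_{nr}^\vee$ by
$$\ell^\sharp(G)=\ell(CG)^p .$$
The map $\ell\mapsto\ell^\sharp$ is additive and $p$-linear, and it commutes with $GL_n$ up to scalars. We have $[\mu]^\sharp=[p\mu+(p-1)\mathbf 1]$.

## 3. Horizontality

The following computation is a congruence of Dwork's type, cf. [B-V]. Part e) is a version of the recursion in [K-T-Y]; compare also [T-Y]. Derivations act on polynomials through their coefficients.

**(3.1) Proposition.** *Let $Z\subset V^{(i)}$ be an irreducible closed subvariety, possibly a point, with function field $K$ and generic point $f\in V_K$. There are linear forms $e_1,\dots,e_i$ on $\bigoplus_jS_{nj}\otimes K$ with the following properties.*

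a) *The restriction of $e_s$ to $V_K$ is $\ell_s$.*

b) *We have $\xi(e_s(G))=e_s(\xi G+G\,\xi f)$ for every $k$-derivation $\xi$ of $K$.*

c) *The form $e_1$ equals $-[(p-1)\mathbf 1]$ in degree $n(p-1)$ and vanishes in higher degrees.*

d) *For $s\ge2$ the form $e_s$ equals $\ell_{s-1}^\sharp$ in degree $nr$.*

e) *There is a $p$-linear endomorphism $\Theta$ of $V^\vee_{\bar K}$ with $\ell_s-\Theta\ell_{s-1}\in\bar K\ell_1$ for $2\le s\le i$.*

*Proof.* Choose a Cohen ring $A\subset W(\bar K)$ of $K$. Derivations of $K$ lift to $A$. Lift $f$ to $A$. For $q=p^s$ and $G$ of degree $nj$ put
$$E_s(G)=(q-1)(q-2)\cdots(q-j)\;[(q-1)\mathbf 1](Gf^{q-1-j}),$$
which is read as zero if $j\ge q$. The values of $E_s$ on monomials are the partial derivatives of $\beta_q$ at $f$. So $E_s$ satisfies b) by the chain rule.

Let $\sigma$ be the Frobenius of $W(\bar K)$, lift $C$ to a $\sigma^{-1}$-linear map by the same rule on monomials, and write $f^p=f^\sigma(x^p)+p\delta$. For $j<q$ write $j+1=pa-b$ with $0\le b<p$. Expanding $f^{q-1-j}=f^b(f^p)^{q/p-a}$ by the binomial theorem gives
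$$E_s(G)=\varepsilon\sum_{t\ge0}\frac{p^{a-1+t}}{t!}\;\sigma E_{s-1}\big(C(Gf^b\delta^t)\big),\tag{3}$$
where $\varepsilon$ is the product of those factors $q-1,\dots,q-j$ that are prime to $p$.

Since $g_1,\dots,g_{i-1}$ vanish on $Z$, formula (2) shows that $l_s(f)$ is integral for $s<i$. Thus $p^s$ divides $E_s(1)$ for $s<i$. In (3) every coefficient is divisible by $p$ except the one with $a=1$, $t=0$, and that term is a multiple of $\sigma E_{s-1}(1)$. By induction $p^{s-1}$ divides $E_s$ for $s\le i$.

Define $e_s$ as the reduction of $E_s/p^{s-1}$. Then b) and c) hold. For a), differentiate (2): for $t<s$ both $l_t$ and $p\,dl_t$ are integral at $f$, and $p^2$ divides $\tilde g_{s-t}^{\,p^t}$. For d), take $j=r$ in (3). Then $a=2$, $b=0$ and $\varepsilon\equiv1$, and only the term $t=0$ survives.

For e), take $j=1$. The term $t=0$ gives a multiple of $\ell_1(G)=-C(Gf^{p-2})^p$. The term $t=1$ gives $\Theta\ell_{s-1}$, where $\Theta\ell(G)=-\ell(C(Gf^{p-2}\delta))^p$. A term with $t\ge2$ survives only if $p=2$ and $t$ is even. In that case $C(G\delta^t)\equiv C(G)\delta^{t/2}$, so it gives another multiple of $\ell_1(G)$. $\square$

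## 4. The Tangent Spaces to the Strata

**(4.1) Proposition.** *If $g_1,\dots,g_s$ vanish at $f$ and $\ell_1,\dots,\ell_s$ are linearly dependent at $f$, then $f$ has infinite height. Hence $P^{(h)}-P^{(\infty)}$ is smooth of codimension $h-1$, or empty.*

*Proof.* Choose $t\le s$ with $\ell_t\in L=\langle\ell_1,\dots,\ell_{t-1}\rangle$. By (3.1e) the space $L$ is stable under $\Theta$, and it contains $\ell_1$. Euler's formula gives $\ell_i(f)=-g_i(f)$, so $L$ annihilates $f$. If $g_1,\dots,g_{i-1}$ vanish at $f$, then (3.1e) gives $\ell_i\in L$, and hence $g_i(f)=0$. $\square$

**(4.2) Example.** Let $p=3$ and $f=\sum a_\alpha x^\alpha$. Then $\ell_1(x^\alpha)=2a_{2\cdot\mathbf 1-\alpha}$. So $\ell_1$ vanishes exactly on the linear space
$$\Lambda=V\cap(x_1^3,\dots,x_n^3),$$
which has codimension $H_1(n)$. By (4.1) we have $\Lambda\subset V^{(\infty)}$.

Let $V'=V\cap(x_2,\dots,x_n)^2$. This is the space of forms singular at $(1:0:\dots:0)$, and it has codimension $n$. By a *relation* we mean a pair $(Z,\tau)$, with $Z\subset V^{(\tau)}$ closed and irreducible, such that the restrictions of $\ell_1,\dots,\ell_\tau$ to $V'$ are linearly dependent along $Z$. Its *weight* is
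$$c=\operatorname{codim}Z+\tau-1 .$$
We shall show that relations have large weight. First we normalize them.

**(4.3) Lemma.** *Given a relation of weight $c$, we may enlarge $k$, decrease $\tau$, and replace $Z$ by the closure over the new field of its generic point $f$, so that the following holds. The tangent space $W=\{\xi f\}\subset V_K$ has codimension at most $c$. There are forms $\phi_1=e_1,\phi_2,\dots,\phi_\tau$ satisfying (3.1b), whose restrictions $\psi_s$ to $V_K$ satisfy*
$$\psi_\tau|_{V'}=0,\qquad \psi_s\ne0\ \text{ and }\ \phi_{s+1}=\psi_s^\sharp\ \text{ in degree } nr\quad(s<\tau).$$

*Proof.* Take $\tau$ minimal and write the dependence as $\sum\lambda_i\ell_i|_{V'}=0$ with $\lambda_\tau=1$. Replace $k$ by the algebraic closure of $k(\lambda_1,\dots,\lambda_{\tau-1})$ in $\bar K$. This raises the codimension by at most $\tau-1$ and makes the $\lambda_i$ constants. By (3.1) the forms $\phi_s=\sum_{i\le s}\lambda_{i+\tau-s}^{\,p^{s-\tau}}e_i$ have the stated properties. $\square$

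We keep this notation in Sections 5 to 8.

## 5. A Bound Independent of the Characteristic

**(5.1) Proposition.** *Let $n\ge6$ and $d=\lfloor(n-2)/4\rfloor$. The weight of a relation satisfies $4c^2\ge\binom{n-2}{d}$.*

*Proof.* We work over $K$ and put
$$I=\{F\in S_d:\ FS_n\subset WS_d\}.$$
We first show that $I$ has codimension at most $c^2$. Let $E\subset S_{n+d}^\vee$ be the annihilator of $WS_d$. For $e\in E$ and $y\in S_d$ the form $e(y\,\cdot)$ lies in $W^\perp$, which has dimension at most $c$. So the span of all these forms is already obtained from a subset $E_0\subset E$ with at most $c$ elements.

Suppose that $e(F\,\cdot)=0$ for all $e\in E_0$. Then this span annihilates $FS_{n-d}$. Hence $E$ annihilates $FS_n$, and $F\in I$. Each $e\in E_0$ imposes at most $c$ conditions on $F$, which proves the bound.

Next we claim that $\phi=\phi_\tau$ vanishes on $x_2x_3I^{2j-2}S$ in degree $nj$, for all $j\geq1$. For $j=1$ this holds because $\psi_\tau|_{V'}=0$. Assume it for $j$. Take $G\in x_2x_3I^{2j-1}$ and $y\in S_D$, where $D=nj-2-(2j-1)d\ge d$. Both $Gy$ and $\xi(Gy)$ lie in $x_2x_3I^{2j-2}S$. So (3.1b) gives $\phi(Gy\,\xi f)=0$. Thus $\phi$ vanishes on $GWS_D\supset GIS_{n+D-d}$, and the claim follows.

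Now suppose that $4c^2<\binom{n-2}d$, and fix a monomial order. At most $c^2$ monomials of degree $d$ fail to be leading monomials of elements of $I$. Choosing four disjoint $d$-subsets of $\{1,4,5,\dots,n\}$ at random, we find $F_1,\dots,F_4\in I$ whose leading monomials are squarefree, pairwise coprime and prime to $x_2x_3$. Multiply $F_1F_2F_3F_4$ by the remaining variables. This gives $F\in V_K$ with leading term $x_1\cdots x_n$, so that
$$F^{p-1}\in x_2x_3I^{4p-4}S,\qquad[(p-1)\mathbf 1](F^{p-1})=1 .$$
If $\tau=1$, this contradicts (3.1c) and the claim for $j=p-1$. If $\tau\ge2$, the claim for $j=r$ gives
$$0=\phi(F^{p-1}y^p)=\psi_{\tau-1}(y)^p\qquad\text{for all } y\in V,$$
contrary to $\psi_{\tau-1}\ne0$. $\square$

## 6. Multilinear Forms and Sum-Free Sets

For a closed cone $Y$ in a vector space, let $Y^{[a]}$ be the closure of the set of sums of $a$ elements of $Y$. Then $\dim Y^{[a]}\le a\dim Y$. A derivative is a limit of difference quotients, so we have:

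$(*)$ *If a smooth variety maps to $Y$, the image of the differential at any point lies in $Y^{[2]}$.*

Let $Y\subset V^\vee$ be a closed cone and $T$ a $j$-linear form on $V$, with $j\geq2$. We define
$$\rho(T,Y)=\operatorname{codim}\{(u_1,\dots,u_{j-1})\in V^{j-1}:\ T(u_1,\dots,u_{j-1},\cdot)\in Y\}.$$
For $Y=0$ this is the geometric rank of [K-M-Z]. The sets occurring here are cones. Hence $\rho(T,Y)\le m$ is a closed condition on $T$, and
$$\rho(T+T',\overline{Y+Y'})\le\rho(T,Y)+\rho(T',Y').\tag{4}$$
A linear form on $S_{nj}$ is viewed as a $j$-linear form on $V$ by multiplication.

Let $Y_s\subset V^\vee$ be the smallest $GL_n$-stable closed cone, defined over $k$, that contains $\psi_s$. Write $\phi_{s,j}$ for the restriction of $\phi_s$ to degree $nj$, and put $\kappa=2^{r-1}$.

**(6.1) Lemma.** *We have $\rho(\phi_{s,j},Y_s^{[2^{j-1}]})\le(2^{j-1}-1)c$ for $j\geq2$. For $s<\tau$ and $\ell\in Y_s^{[a]}$ we have $\rho(\ell^\sharp,Y_{s+1}^{[a\kappa]})\le a\kappa c$.*

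*Proof.* By (3.1b) the derivative of $\phi_{s,j}$ along $w\in W_{\bar K}$ is $\phi_{s,j+1}(w\,\cdot)$. For $j=1$ it lies in $Y_s^{[2]}$ by $(*)$, which gives the first assertion for $j=2$.

Suppose that $\rho(\phi_{s,j},Y)\le m$. Apply $(*)$ and (4) to the cone of all $T$ with $\rho(T,Y)\le m$. We get $\rho(\phi_{s,j+1}(w\,\cdot),Y^{[2]})\le2m$ for all $w\in W_{\bar K}$. Hence $\rho(\phi_{s,j+1},Y^{[2]})\le2m+c$, and the first assertion follows by induction.

The condition $\rho(\ell^\sharp,Y_{s+1}^{[\kappa]})\le\kappa c$ defines a $GL_n$-stable closed cone. This cone contains $\psi_s$, because $\psi_s^\sharp=\phi_{s+1,r}$. So it contains $Y_s$. Now apply (4). $\square$

A *matching* of size $L$ for a vector $\nu$, with $j$ parts, is a family of vectors $\alpha_{i,l}$ of non-negative integers ($i\le j$, $l\le L$) such that
$$\alpha_{1,l_1}+\dots+\alpha_{j,l_j}=\nu\iff l_1=\dots=l_j .$$
It is *balanced* if all $\alpha_{i,l}$ have the same degree. The next lemma adapts the comparison of subrank and geometric rank in [K-M-Z].

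**(6.2) Lemma.** *Let $\nu$ have degree $nj$ and a balanced matching of size $L$ with $j$ parts. Let $U_i\subset V$ be spanned by the $x^{\alpha_{i,l}}$. Let $M\subset V^\vee$ be a subspace containing all $[\nu](u_1\cdots u_{j-1}\,\cdot)$ with $u_i\in U_i$. Then $\dim(Y\cap M)\ge L-\rho([\nu],Y)$.*

*Proof.* The inverse image of $Y$ in $U_1\times\dots\times U_{j-1}$ has codimension at most $\rho([\nu],Y)$. The composite $U_1\times\dots\times U_{j-1}\to M\to U_j^\vee$ is the coordinatewise product $(k^L)^{j-1}\to k^L$. All its fibres have codimension $L$. $\square$

For $m\ge2$ and $j\ge3$ put
$$\Gamma_{m,j}=\min_{0<t<1}\ (1+t+\dots+t^{m-1})\,t^{-(m-1)/j}.$$
We quote the theorem of Lovász and Sauermann in the integral form in which they prove it [L-S, Section 2]. For $j=3$ see also [K-S-S].

**(6.3) Theorem.** *Fix $m$ and $j$. For large $N$ divisible by $j$, the vector $(m-1,\dots,m-1)\in\mathbb Z^N$ has a matching with $j$ parts of size at least $\Gamma_{m,j}^{\,N-O(\sqrt N)}$.*

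If $j^2$ divides $N$, the matching can be taken balanced. Indeed, start in dimension $N/j$ and keep only the tuples with the most frequent sequence of degrees, which loses a polynomial factor. Then take the product of the $j$ cyclic shifts of this matching.

From now until the end of Section 8, the prime $p$ is fixed and $n$ is large. For $\mu$ of degree $n$ put
$$\Gamma(\mu)=\prod_i\Gamma_{\mu_i},\qquad\text{where }\ \Gamma_b=\Gamma_{pb+p,\,r}.$$
We shall use these lower bounds:

| | $\Gamma_0$ | $\Gamma_1$ | $\Gamma_b$ for $b\ge2$ |
|---|---|---|---|
| $p$ odd | $2.24$ | $3.92$ | $5.3$ |
| $p=2$ | $1.88$ | $3.61$ | $5.3$ |

To check them, note that $(1+\dots+t^{m-1})t^{-e}$ increases with $m$ and $e$. For $(m,e)=(3,\frac25),(6,1),(9,\frac32)$ its minima are $2.240\ldots$, $3.925\ldots$, $5.317\ldots$. For $(m,e)=(2,\frac13),(4,1),(6,\frac53)$ they are $1.889\ldots$, $3.610\ldots$, $5.309\ldots$.

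We now construct a balanced matching for $\nu=p\mu+(p-1)\mathbf 1$ with $r$ parts. Fix $b_0$. For $b\le b_0$ let $J_b$ be the set $\{i:\mu_i=b\}$, with a bounded number of indices removed so that it is empty or the balanced form of (6.3) applies to it. Take the product of the resulting matchings. On the remaining indices split $\nu$ into $r$ fixed vectors of equal degree.

At most $n/b_0$ indices have $\mu_i>b_0$. Since $\Gamma_b\le pb+p$, they contribute $O(n\log b_0/b_0)$ to $\log\Gamma(\mu)$. Let $b_0$ tend to infinity slowly with $n$. Then the $J_b$ cover all but $o(n)$ indices, and the matching has size at least $\Gamma(\mu)e^{-o(n)}$, uniformly in $\mu$.

Let $M_\mu\subset V^\vee$ be spanned by those $[\alpha]$ with $\alpha\le\nu$ that have degree $\frac1r\sum_{i\in J_b}\nu_i$ on each $J_b$ and agree with the last fixed vector on the remaining indices. Lemmas (6.1) and (6.2) give:

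**(6.4) Proposition.** *Fix $a$, and let $c\le3^{n+1}$ and $s<\tau$. If $[\mu]\in Y_s^{[a]}$ and $\Gamma(\mu)\ge3.01^n$, then both $Y_{s+1}^{[a\kappa]}\cap M_\mu$ and $Y_{s+1}$ have dimension at least $\Gamma(\mu)e^{-o(n)}$. The error term depends only on $p$ and $a$.*

## 7. Borel-Fixed Subspaces

To iterate (6.4) we must recover a suitable $[\mu]$ from a lower bound on the dimension. We use the degeneration familiar from generic initial ideals.

A subspace of $V^\vee$ stable under the triangular group is spanned by forms $[\mu]$. With the appropriate choice of this group, the set of these $\mu$ is closed under the following *moves*: for $i<j$, transfer $e$ units from $\mu_j$ to $\mu_i$, provided that $\binom{\mu_i+e}{e}\neq0$ in $k$.

Put $\eta=1$ for odd $p$ and $\eta=2$ for $p=2$. Then we may always move one unit onto an entry $0$, and $\eta$ units onto an entry $1$. Define
$$D_m(\mu)=\max_{0\le t\le n}\,(\mu_1+\dots+\mu_t-mt).$$

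**(7.1) Lemma.** *Any $\mu$ of degree $n$ can be moved to a vector that has $z\le D_1(\mu)$ zero entries and at least $(z-D_{\eta+1}(\mu))/\eta$ entries $\ge2$.*

*Proof.* As long as some $0$ precedes an entry $\ge2$, take a closest such pair $i<j$ and move one unit. Afterwards the entries in positions $i,\dots,j-1$ all equal $1$, so no $D_m$ with $m\geq1$ has increased. When this process ends, the number of zeros is
$$z=\sum_i\max(\mu_i-1,0)\le D_1 .$$

Next, as long as some $1$ precedes an entry $\ge\eta+2$, take a closest such pair $i<j$ and move $\eta$ units. Afterwards the entries in positions $i,\dots,j-1$ are at most $\eta+1$, so $D_{\eta+1}$ has not increased. The zeros are unchanged.

At the end let $w$ be the number of entries $\ge2$. Let $t$ be the last position with an entry $\ge\eta+2$, or $t=0$ if there is none. All entries up to position $t$ are at least $2$. Therefore
$$z\le(\mu_1+\dots+\mu_t-t)+\eta(w-t)\le D_{\eta+1}+\eta w.\qquad\square$$

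**(7.2) Proposition.** *Let $Y\subset V^\vee$ be a $GL_n$-stable closed cone. Suppose that $\dim Y\ge3^n$ if $p$ is odd, and that $\dim Y\ge3.6^n$ if $p=2$. Then $Y^{[2]}$ contains a form $[\mu]$ with $\Gamma(\mu)\ge3.01^n$. For $p=2$ we may also require that $\mu$ has at most $0.33n$ zeros.*

*Proof.* By $(*)$ the cone $Y^{[2]}$ contains a linear space of dimension $\dim Y$. By Borel's fixed point theorem it contains one that is stable under the triangular group.

Let $y>1$ and $0<x<1/y$ satisfy $y^m(1-xy)=1-x$. Summing geometric series, we see that the number of $\mu$ of degree $n$ with $D_m(\mu)\ge\theta n>0$ is at most
$$\sum_{t=1}^n x^{-n}y^{-\theta n}\Big(\frac{y^{-m}}{1-xy}\Big)^{t}\Big(\frac1{1-x}\Big)^{n-t}=n\,B^n,\qquad B=\frac1{x(1-x)y^\theta}.$$
We apply this with the following values.

| | $m$ | $\theta$ | $y$ | $x$ | $B$ |
|---|---|---|---|---|---|
| $p$ odd | $1$ | $0.53$ | $3$ | $1/4$ | $<2.98$ |
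| $p$ odd | $2$ | $0.42$ | $3$ | $4/13$ | $<2.96$ |
| $p=2$ | $1$ | $0.325$ | $2$ | $1/3$ | $<3.593$ |
| $p=2$ | $3$ | $0.16$ | $2$ | $7/15$ | $<3.597$ |

So our linear space contains a $[\mu]$ for which both $D_1$ and $D_{\eta+1}$ are below the corresponding values $\theta n$. Move it as in (7.1).

Let $\gamma_0,\gamma_1,\gamma_2$ be the lower bounds tabulated in Section 6. The resulting vector satisfies $\Gamma(\mu)\ge\gamma_0^z\gamma_1^{n-z-w}\gamma_2^w$. This expression increases with $w$, and after substituting $w=(z-D_{\eta+1})/\eta$ it decreases with $z$. Hence $\Gamma(\mu)^{1/n}$ is at least
$$2.24^{0.53}\,3.92^{0.36}\,5.3^{0.11}>3.01\quad(p\text{ odd}),\qquad 1.88^{0.325}\,3.61^{0.5925}\,5.3^{0.0825}>3.01\quad(p=2).\qquad\square$$

## 8. The Bound in Large Dimension

For $p=2$ the conclusion of (6.4) is weaker than the hypothesis of (7.2). The next lemma bridges the gap.

**(8.1) Lemma.** *In the situation of (6.4), let $p=2$ and let $\mu$ have $z$ zeros. Then $Y_{s+1}^{[8a]}$ contains a form $[\mu']$ such that $\mu'$ has at most $0.99z+o(n)$ zeros and*
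$$\Gamma(\mu')\ge3.61^ne^{-0.51z-o(n)} .$$

*Proof.* On $J_0$ and $J_1$ the numbers $\nu_i+1$ are $2$ and $4$, which are powers of $p$. So $M_\mu$ is stable under $GL(J_0)\times GL(J_1)$. By (6.4), $(*)$ and Borel's theorem, $Y_{s+1}^{[8a]}\cap M_\mu$ contains at least $\Gamma(\mu)e^{-o(n)}$ forms $[\alpha]$ which make up a set closed under the moves inside $J_1$.

Let $t_b<1$ be the point where the minimum defining $\Gamma_b$ is attained. Give the coordinates $\alpha_i$, for $i\in J_b$, independent distributions on $\{0,\dots,2b+1\}$ with $\Pr(\alpha_i=j)$ proportional to $t_b^j$. The mean is $(2b+1)/3$. Every $\alpha$ occurring in $M_\mu$ has probability $\prod_b\Gamma_b^{-|J_b|}\ge1/\Gamma(\mu)$. So our set has probability $e^{-o(n)}$.

By Hoeffding's inequality the set contains an $\alpha$ for which the following quantities are within $o(n)$ of their expectations: all partial sums over $J_1$, the number of zeros in $J_0$, and the numbers of zeros and of ones in $J=\bigcup_{b\ge2}J_b$.

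Up to $o(n)$, there are then at most $2z/3$ zeros in $J_0$. By (7.1), applied inside $J_1$, we can move $\alpha$ to a vector $\mu'$ with only $o(n)$ zeros in $J_1$.

On $J$ we have $\Pr(\alpha_i=1)\le\Pr(\alpha_i=0)\le0.32$. Indeed, for $b=2$ one finds $\Pr(\alpha_i=0)=0.311\ldots$. For $b\ge3$ the mean is at least $7/3$, while a truncated geometric distribution has mean at most $1/\Pr(\alpha_i=0)-1$. Put $w=|J|$; then $w\le z$ because $\mu$ has degree $n$.

So $\mu'$ has at most $2z/3+0.32w+o(n)\le 0.99z+o(n)$ zeros, and
$$\Gamma(\mu')\ge3.61^n\Big(\frac{1.88}{3.61}\Big)^{2z/3+0.32w}\Big(\frac{5.3}{3.61}\Big)^{0.36w}e^{-o(n)}\ge3.61^ne^{-0.51z-o(n)}.\qquad\square$$

**(8.2) Proposition.** *For each $p$ there is an $n_0(p)$ with the following property. If $n\ge n_0(p)$ and $(Z,\tau)$ is a relation of weight $c\le3^{n+1}$, then $p=3$ and $Z\subset\Lambda$.*

*Proof.* Suppose not. Since $\psi_\tau$ vanishes on $V'$, we have $\dim Y_\tau\le n^2+n$. If $p\le3$, then $\psi_1=\ell_1$ is a non-zero combination of forms $[\mu]$ with all $\mu_i\le2$. It does not vanish on $V'$, and so $\tau\ge2$. It therefore suffices to prove that $\dim Y_s\ge3^n$ for $2\le s\le\tau$, and also for $s=1$ if $p\ge5$.

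*Let $p\ge5$.* By (3.1c) we have $\phi_{1,p-1}=-[(p-1)\mathbf 1]$. By (6.3) the vector $(p-1)\mathbf 1$ has a balanced matching with $p-1$ parts of size at least $\Gamma_{p,p-1}^{\,n-o(n)}\ge3.6^n$. So (6.1) and (6.2) give $\dim Y_1\ge3^n$. By (7.2) and (6.4), the inequality $\dim Y_s\ge3^n$ implies $\dim Y_{s+1}\ge3^n$.

*Let $p=3$.* The cone $Y_1$ is non-zero, is stable under the diagonal torus, and lies in $\Lambda^\perp$. So it contains a form $[\mu]$ with all $\mu_i\le2$. Such a $\mu$ has as many zeros as twos, whence $\Gamma(\mu)\ge(2.24\cdot5.3)^{n/2}>3.4^n$. By (6.4) we get $\dim Y_2\ge3^n$, and we continue as in the first case.

*Let $p=2$.* Call an index $s$ *good* if $Y_s^{[2]}$ contains a form $[\mu]$ with $\Gamma(\mu)\ge3.01^n$ and at most $0.33n$ zeros. The index $1$ is good, because $\ell_1=[\mathbf 1]$.

Start from a good index $s$ and apply (8.1) a thousand times, or until $\tau$ is reached. The two conditions on $\mu$ persist, since $3.61e^{-0.51\cdot0.33}>3.05$. The number of summands stays at most $2\cdot8^{1000}$. So (6.4) gives $\dim Y_t\ge3^n$ for $s<t\le \min(\tau,s+1001)$.

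After a thousand steps we have $\Gamma(\mu)\ge3.605^n$. If $s+1001\le\tau$, then (6.4) gives $\dim Y_{s+1001}\ge3.6^n$, and $s+1001$ is good by (7.2). This completes the induction.

In all three cases the required size of $n$ does not depend on $s$ or on the relation. $\square$

## 9. The Loci of Hypersurfaces of Given Height

**(9.1) Theorem.** *Let $p$ be any prime. Let either $H=H_0(n)\ge1$, or $n\ge n_0(p)$ and $H=H_1(n)$.*

i) *For $h=1,\dots,H+1$ the scheme $P^{(h)}$ is a non-empty complete intersection of codimension $h-1$. Its class in $CH^{h-1}(P)$ is*
$$(p-1)(p^2-1)\cdots(p^{h-1}-1)\,v^{h-1}.$$

ii) *For $h\le H$ it is reduced, and the general point of each component is a smooth hypersurface of height exactly $h$. For $h<H$ it is normal and irreducible.*

iii) *Let $p=3$, $n\geq n_0(3)$ and $H=H_1(n)$. Then $P^{(\infty)}$ has codimension exactly $H$, the scheme $P^{(H+1)}$ is not reduced, and for $h>H+1$ the codimension of $P^{(h)}$ is less than $h-1$.*

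*Proof.* By (5.1) in the first case and (8.2) in the second, there is no relation of weight less than $2H+n$. The only exception is that in the second case we may have $p=3$ and $Z\subset\Lambda$.

Let $Z$ be a component of $V^{(\infty)}$, of codimension $m$. All the $\ell_i$ annihilate its tangent space. So $(Z,m+1)$ is a relation of weight $2m$. It follows that $m\ge H$, also in the exceptional case, since $\Lambda$ has codimension $H_1(n)$. Thus
$$\operatorname{codim}P^{(\infty)}\ge H .$$
Together with (4.1), this shows that $P^{(h)}$ has pure codimension $h-1$ for $h\le H+1$. It is non-empty, because it contains the point $x_1^n$. Bézout's theorem gives its class, which proves i).

Let $h\le H$. No component of $P^{(h)}$ lies in $P^{(\infty)}$. So the complete intersection $P^{(h)}$ is generically smooth by (4.1), and hence reduced. Its general points have height $h$, because $P^{(h+1)}$ has smaller dimension. If $h<H$, its singular locus has codimension at least $2$, so it is normal. It is also connected, being a complete intersection of positive dimension, and therefore irreducible.

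We now show that the general members are smooth. This is clear for $h=1$. For $2\le h\le H$ let $Z$ be a component of $V^{(h)}\cap V'$. It has codimension at most $h-1$ in $V'$. In the exceptional case it cannot lie in $\Lambda$, since $\Lambda\cap V'$ has codimension $H_1(n)$ in $V'$. If $(Z,h-1)$ were a relation, its weight would be less than $2H+n$. So $\ell_1,\dots,\ell_{h-1}$ are independent on $V'$ at the generic point of $Z$, and $Z$ has codimension exactly $h-1$ in $V'$.

Thus the members of $P^{(h)}$ that are singular at a given point of $\mathbb P^{n-1}$ form a subset of codimension $n$. Letting the point vary, we see that the singular members have codimension at least $1$. This proves ii).

In the situation of iii), the locus $P^{(\infty)}$ contains $\mathbb P(\Lambda)$, which has codimension $H$ by (4.2). So $\mathbb P(\Lambda)$ lies in every stratum and is a component of $P^{(H+1)}$. That scheme is defined by $H$ equations, and $dg_1$ vanishes along $\mathbb P(\Lambda)$. Hence it is not reduced there. $\square$

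**(9.2) Remark.** In characteristic $3$ and large dimension, the number $H_1(n)$ therefore plays the part that $10$ plays in [G-K1]. The next stratum still has the expected dimension, but it acquires a component of infinite height, which formula (1) counts with a multiplicity.

## References

[A-M] M. Artin, B. Mazur: Formal groups arising from algebraic varieties. *Ann. Sci. École Norm. Sup.* **10** (1977), 87–132.

[B-V] F. Beukers, M. Vlasenko: Dwork crystals I. *Int. Math. Res. Not.* (2021), 8807–8844.

[E-G] T. Ekedahl, G. van der Geer: Cycle classes on the moduli of K3 surfaces in positive characteristic. *Selecta Math.* **21** (2015), 245–291.

[G-K1] G. van der Geer, T. Katsura: On a stratification of the moduli of K3 surfaces. *J. Eur. Math. Soc.* **2** (2000), 259–290.

[G-K2] G. van der Geer, T. Katsura: On the height of Calabi–Yau varieties in positive characteristic. *Doc. Math.* **8** (2003), 97–113.

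[H] M. Hazewinkel: *Formal Groups and Applications.* Academic Press, 1978.

[K-M-Z] S. Kopparty, G. Moshkovitz, J. Zuiddam: Geometric rank of tensors and subrank of matrix multiplication. *Discrete Analysis* 2023:1.

[K-S-S] R. Kleinberg, W. Sawin, D. Speyer: The growth rate of tri-colored sum-free sets. *Discrete Analysis* 2018:12.

[K-T-Y] T. Kawakami, T. Takamatsu, S. Yoshikawa: Fedder type criteria for quasi-$F$-splitting I, II. arXiv:2204.10076, arXiv:2511.17270.

[L-S] L. M. Lovász, L. Sauermann: A lower bound for the $k$-multicolored sum-free problem in $\mathbb Z_m^n$. *Proc. London Math. Soc.* **119** (2019), 55–103.

[O1] A. Ogus: Singularities of the height strata in the moduli of K3 surfaces. In: *Moduli of Abelian Varieties*, Progr. Math. **195**, Birkhäuser 2001, 325–343.

[O2] A. Ogus: On the Hasse locus of a Calabi–Yau family. *Math. Res. Lett.* **8** (2001), 35–41.

[St] J. Stienstra: Formal group laws arising from algebraic varieties. *Amer. J. Math.* **109** (1987), 907–925.

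[T-Y] T. Takamatsu, S. Yoshikawa: An explicit formula for the Artin invariant of smooth K3 hypersurfaces. arXiv:2605.06252.
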